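\documentclass[leqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbf{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\one{\mathbf{1}}
\newcommand\Hatom{H^1_{\mathrm{atom}}}
\renewcommand\epsilon{\varepsilon}

\begin{document}

\title[Atomic decomposition in the Dunkl setting]
{A short proof of the atomic decomposition of $H^1$
in the rational Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Anker, Ben Salem, Dziuba\'nski and Hamda showed, in the product case, that the
Hardy space defined by the Dunkl heat maximal operator is the atomic Hardy space
of Coifman and Weiss. We give a direct proof, valid for all root systems, by
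stopping a martingale. It needs no asymptotics of the heat kernel and no earlier
theorem on Hardy spaces. We also recover their multiplier theorem.
\end{abstract}

\maketitle

\section{Introduction}

In Dunkl analysis, partial derivatives are perturbed by difference operators
attached to a finite reflection group. The subject was founded in \cite{Dunkl},
and \cite{Roesler3} is a convenient introduction. Because of the difference
terms, heat passes directly from a point to its mirror images, and the heat
kernel is not Gaussian with respect to the Euclidean distance. Anker, Ben Salem,
Dziuba\'nski and Hamda \cite{ABDH} proved, for the group $\Z_2^n$, that the heat
maximal operator nevertheless characterizes the Hardy space built on Euclidean
balls. The purpose of this paper is to give a simple proof of their theorem.

We begin with the notation. Let $R\subset\R^n$ be a reduced root system, $R^+$ a
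positive subsystem, $G$ the group generated by the reflections $\sigma_\alpha$
$(\alpha\in R)$, and $k\ge0$ a $G$-invariant function on $R$. The setting of
\cite{ABDH} is the \emph{product case}, where $R^+$ is the canonical basis of
$\R^n$. The Dunkl operators are
\begin{equation*}
D_jf(x)=\partial_jf(x)+\sum_{\alpha\in R^+}k(\alpha)\,\alpha_j\,
\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle}\qquad(j=1,\dots,n).
\end{equation*}
The underlying measure, which is doubling and $G$-invariant, and its homogeneous
dimension are
\begin{equation*}
d\mu(x)=\prod_{\alpha\in R^+}|\langle\alpha,x\rangle|^{2k(\alpha)}\,dx,
\qquad \N=n+2\sum_{\alpha\in R^+}k(\alpha).
\end{equation*}
We write $L^p=L^p(\R^n,d\mu)$. The Dunkl kernel $E(x,y)$ is determined by
$D_jE(\cdot,y)=y_jE(\cdot,y)$ and $E(0,y)=1$. The Laplacian $L=\sum_jD_j^2$
generates the heat semigroup
\begin{equation*}
P_tf(x)=\int h_t(x,y)f(y)\,d\mu(y),\qquad
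h_t(x,y)=c_k^{-1}\,t^{-\frac\N2}\,e^{-\frac{|x|^2+|y|^2}{4t}}\,
E\bigl(x,\tfrac y{2t}\bigr),
\end{equation*}
where $c_k=\int e^{-|x|^2/4}\,d\mu(x)$. Put $h_*f=\sup_{t>0}|P_tf|$ and
\begin{equation*}
H^1=\{f\in L^1: h_*f\in L^1\},\qquad\|f\|_{H^1}=\|h_*f\|_{L^1}.
\end{equation*}

An \emph{atom} is a function $a$ which vanishes outside a Euclidean ball $B$ and
satisfies $|a|\le\mu(B)^{-1}$ and $\int a\,d\mu=0$. The space $\Hatom$ is the set
of sums $f=\sum\lambda_\ell a_\ell$ of multiples of atoms with
$\sum|\lambda_\ell|<\infty$, normed by the infimum of $\sum|\lambda_\ell|$. This
norm dominates the $L^1$ norm and is countably subadditive. Here is the main
theorem of \cite{ABDH}, stated for an arbitrary root system.

\begin{theorem}\label{Theorem1}
We have $H^1=\Hatom$, and there is a constant $C=C(R,k)$ such that
\begin{equation*}
C^{-1}\|f\|_{H^1}\le\|f\|_{\Hatom}\le C\,\|f\|_{H^1}.
\end{equation*}
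\end{theorem}

It is applied in \cite{ABDH} to the multiplier operators
$\mathcal T_mf=\mathcal F^{-1}(m\,\mathcal Ff)$, where
\begin{equation*}
\mathcal Ff(\xi)=2^{\frac\N2}c_k^{-1}\int f(x)\,E(x,-i\xi)\,d\mu(x)
\end{equation*}
is the Dunkl transform. We include this application for completeness. Let
$W_2^\kappa$ denote the usual Sobolev space on $\R^n$.

\begin{theorem}\label{Theorem2}
Consider the product case. Let $\chi\in C_c^\infty(\R^n\smallsetminus\{0\})$ be
equal to $1$ for $\frac12\le|\xi|\le2$, and let $\kappa>\N/2$. If
$M=\sup_{t>0}\|\chi\,m(t\,\cdot)\|_{W_2^\kappa}$ is finite, then
$\|\mathcal T_mf\|_{H^1}\lesssim M\,\|f\|_{H^1}$ for all $f\in H^1$.
\end{theorem}

The real variable theory of $H^1$ goes back to Fefferman--Stein \cite{FS} and, on
spaces of homogeneous type, to Coifman--Weiss \cite{CW}. Two routes to the atomic
decomposition have been followed in the Dunkl setting. In \cite{ABDH}, the heat
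kernel is analyzed by means of confluent hypergeometric functions, its
non-Gaussian part is cut off and estimated separately, and the distance is
replaced by a quasi-distance. The atoms are then supplied by Uchiyama's theorem
\cite{Uchiyama}. For general root systems, Anker, Dziuba\'nski and Hejna
\cite{ADH} pass from the nontangential maximal function to atoms adapted to $L$
and to square functions. From there, Euclidean atoms are reached by Dziuba\'nski
and Hejna \cite{DH} through refined kernel bounds, and in the recent paper
\cite{DH1}, which covers all $p\le1$, through a multiscale decomposition of
orbits. Theorem \ref{Theorem2} has lately been extended to all root systems
\cite{CLWW,DH2}.

Our proof constructs the atoms directly, in three steps.
\begin{itemize}
\item[$\bullet$] A function with mean zero which is dominated by $h_t(x,\cdot)$
has bounded atomic norm (Lemma \ref{Molecule}). The only Euclidean decay needed
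for this is the identity $\int|x-y|^2h_t(x,y)\,d\mu(y)=2\N t$.
\item[$\bullet$] If $f\in H^1$, then $|P_tf|\le(P_tg)^{3/2}$ for some
$G$-invariant function $g\in L^{3/2}$ (Lemma \ref{Majorant}).
\item[$\bullet$] The Markov process generated by $L$ jumps only within
$G$-orbits, so this majorant varies continuously along its paths. Stopping when
the majorant exceeds $2^\ell$, for $\ell\in\Z$, splits $f$ into multiples of
functions of the first kind (Proposition \ref{Stopping}).
\end{itemize}
No grand maximal function, square function or duality is involved. We use instead
some textbook probability, namely the strong Markov property, Kolmogorov's
continuity criterion, martingale convergence and Doob's inequality.

Several of the ideas are classical. Cutting a martingale into atoms by stopping
times is due to Herz \cite{Herz} and Bernard--Maisonneuve \cite{BM}. The link
between Hardy spaces and Brownian motion comes from
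Burkholder--Gundy--Silverstein \cite{BGS}, and for the return from martingales to
functions, by conditioning on the final position, see \cite{Meyer,Maurey}. Lemma
\ref{Majorant} is a semigroup version of the Hardy--Littlewood and
Fefferman--Stein mean value inequality for small powers \cite{FS}, and is proved
by the familiar absorption trick. Lemma \ref{Molecule} is a variant of the
molecular estimate in \cite{CW}. Our contribution is the form given here to these
two lemmas, and their combination with the stopping argument.

Section \ref{Heat} collects the properties of the heat kernel that we need.
Theorems \ref{Theorem1} and \ref{Theorem2} are proved in Sections \ref{Proof1}
and \ref{Proof2}. Standard facts about the Dunkl process are gathered in an
appendix. Implicit constants depend only on $R$ and $k$, and in Section
\ref{Proof2} also on $\kappa$.

\section{Heat kernel estimates}\label{Heat}

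We take two results of R\"osler for granted (see also \cite{Roesler3}). First
\cite{Roesler2}, the kernel $h_t(x,y)$ is smooth, positive and symmetric, it
satisfies $h_t(\sigma x,\sigma y)=h_t(x,y)$ for $\sigma\in G$ and
$\int h_t(x,y)\,d\mu(y)=1$, and $(P_t)$ is a strongly continuous semigroup on
$C_0(\R^n)$, hence on $L^p$ for $1\le p<\infty$. Secondly \cite{Roesler4}, for
every $y\in\R^n$ there is a probability measure $\nu_y$ on the convex hull of the
orbit $Gy$ such that
\begin{equation}\label{Laplace}
E(x,\lambda y)=\int e^{\lambda\langle x,\eta\rangle}\,d\nu_y(\eta)
\qquad(x\in\R^n,\ \lambda\in\R).
\end{equation}
In the product case this is just Euler's integral for ${}_1F_1$ in each variable.

Let $d(x,y)=\min_{\sigma\in G}|x-\sigma y|$ be the distance between orbits. By
\eqref{Laplace},
\begin{equation}\label{Mixture}
h_t(x,y)=c_k^{-1}\,t^{-\frac\N2}\int e^{-\frac q{4t}}\,d\nu_y(\eta),
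\quad\text{where}\quad q=|x-\eta|^2+|y|^2-|\eta|^2.
\end{equation}
Here $q\ge|x-\eta|^2$, because $|\eta|\le|y|$. Also $q\ge d(x,y)^2$, because $q$
is an affine function of $\eta$ which equals $|x-\sigma y|^2$ at $\eta=\sigma y$.
In particular $h_t\le c_k^{-1}t^{-\N/2}$.

The next two lemmas are essentially known. See \cite[Corollary 2.10]{LQ} for the
Harnack inequality (a) in the product case, \cite{ADH} for bounds like (c), and
\cite{RV} for moments.

\begin{lemma}\label{Comparison}
Let $x,y,z\in\R^n$ and $t>0$.
\begin{itemize}
\item[(a)] If $0<s<t$, then
$h_s(x,z)\le(t/s)^{\frac\N2}\,e^{\frac{|x-y|^2}{4(t-s)}}\,h_t(y,z)$.
\item[(b)] $h_{t/2}(x,y)\le2^{\frac\N2}\,e^{-\frac{d(x,y)^2}{4t}}\,h_t(x,y)$.
\item[(c)] If $t/2\le s\le t$, then
$|\nabla_xh_s(x,y)|\lesssim t^{-\frac12}\,e^{-\frac{d(x,y)^2}{16t}}\,h_{2t}(x,y)$.
\end{itemize}
\end{lemma}

\begin{proof}
It is enough to compare the integrands in \eqref{Mixture}. For (a), use
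$|z|\ge|\eta|$ on the support of $\nu_z$ and the elementary inequality
\begin{equation*}
\frac{|y-\eta|^2}t\le\frac{|x-y|^2}{t-s}+\frac{|x-\eta|^2}s\,.
\end{equation*}
Part (b) follows from $q\ge d(x,y)^2$. So does (c), since
\begin{equation*}
\bigl|\nabla_xe^{-\frac q{4s}}\bigr|=\frac{|x-\eta|}{2s}\,e^{-\frac q{4s}}
\le\frac{\sqrt q}t\,e^{-\frac q{4t}}
\lesssim t^{-\frac12}\,e^{-\frac q{16t}}\,e^{-\frac q{8t}}.\qedhere
\end{equation*}
\end{proof}

We record a special case of (a):
\begin{equation}\label{Harnack}
h_s(x,z)\lesssim h_{2t}(y,z)\qquad
\text{if }\ t/2\le s\le t\ \text{ and }\ |x-y|\le\sqrt t.
\end{equation}
By dominated convergence, it implies that $P_tg(x)$ is continuous on
$\R^n\times(0,\infty)$ whenever $g\in L^p$, $1\le p\le\infty$.

\begin{lemma}\label{Moments}
For all $x\in\R^n$ and $t>0$,
\begin{equation*}
\int|x-y|^2\,h_t(x,y)\,d\mu(y)=2\N t
\qquad\text{and}\qquad
\int d(x,y)^4\,h_t(x,y)\,d\mu(y)\lesssim t^2.
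\end{equation*}
\end{lemma}

\begin{proof}
Write the identity $P_t1=1$ as
\begin{equation*}
e^{\frac{|x|^2}{4t}}
=c_k^{-1}\,t^{-\frac\N2}\int e^{-\frac{|y|^2}{4t}}\,
E\bigl(x,\tfrac y{2t}\bigr)\,d\mu(y)
\end{equation*}
and apply $D_j$ and $L$ in the variable $x$, as \eqref{Laplace} allows. The left
side is multiplied by $\frac{x_j}{2t}$ and by $\frac{|x|^2}{4t^2}+\frac\N{2t}$
respectively, and the integrand by $\frac{y_j}{2t}$ and by $\frac{|y|^2}{4t^2}$.
Thus $y$ has mean $x$ and $|y|^2$ has mean $|x|^2+2\N t$ with respect to
$h_t(x,y)\,d\mu(y)$. This proves the first claim. The second holds because
$d^4h_t\lesssim t^2h_{2t}$ by Lemma \ref{Comparison}(b).
\end{proof}

\section{Proof of Theorem \ref{Theorem1}}\label{Proof1}

We start with the easy inclusion $\Hatom\subset H^1$.

\begin{lemma}\label{Atom}
Every atom $a$ satisfies $\|h_*a\|_{L^1}\lesssim1$.
\end{lemma}

\begin{proof}
Let $B=B(z,r)$ be the ball of $a$ and let $U=\{x:d(x,z)\le2r\}$. As
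$\mu(U)\lesssim\mu(B)$ and $h_*a\le\mu(B)^{-1}$, we have
$\int_Uh_*a\,d\mu\lesssim1$. If $y\in B$ and $x\notin U$, then $d(x,y)\ge r$.
Hence, by Lemma \ref{Comparison}(c) and symmetry,
\begin{equation*}
\int_{U^c}\sup_{s>0}|\nabla_yh_s(x,y)|\,d\mu(x)
\lesssim\sum_{t\in2^\Z}t^{-\frac12}\,e^{-\frac{r^2}{16t}}\lesssim\frac1r
\qquad(y\in B).
\end{equation*}
Integration along the segment $[z,y]$ gives
$\int_{U^c}\sup_s|h_s(x,y)-h_s(x,z)|\,d\mu(x)\lesssim1$. This suffices, because
$P_sa(x)=\int_B\{h_s(x,y)-h_s(x,z)\}\,a(y)\,d\mu(y)$ and $\|a\|_{L^1}\le1$.
\end{proof}

We now carry out the three steps described in the introduction.

\begin{lemma}\label{Molecule}
If $\int b\,d\mu=0$ and $|b|\le h_t(x,\cdot)$ for some $x\in\R^n$ and $t>0$, then
$\|b\|_{\Hatom}\lesssim1$.
\end{lemma}

\begin{proof}
Put $r=\sqrt t$ and $\phi_z=\mu(B(z,r))^{-1}\one_{B(z,r)}$. By doubling,
$\phi_z-\phi_{z'}$ is a bounded multiple of an atom when $|z-z'|\le r$. Walking
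from $x$ to $z$ in steps of length at most $r$, we get
\begin{equation*}
\|\phi_z-\phi_x\|_{\Hatom}\lesssim1+|z-x|/r\qquad(z\in\R^n).
\end{equation*}
Partition $\R^n$ into cubes $Q$ with diameter $r$ and center $z_Q$, and set
\begin{equation*}
\beta_Q=\int_Qb\,d\mu,\qquad p_Q=\int_Qh_{2t}(x,y)\,d\mu(y).
\end{equation*}
By \eqref{Harnack} and symmetry, $|b|\lesssim p_Q/\mu(Q)$ on $Q$. Hence
$|\beta_Q|\lesssim p_Q$, and $b\one_Q-\beta_Q\phi_{z_Q}$ is $O(p_Q)$ times an
atom. Since $\sum\beta_Q=0$,
\begin{equation*}
b=\sum_Q\,(b\one_Q-\beta_Q\phi_{z_Q})+\sum_Q\beta_Q\,(\phi_{z_Q}-\phi_x).
\end{equation*}
Therefore, by Lemma \ref{Moments},
\begin{equation*}
\|b\|_{\Hatom}\lesssim\sum_Qp_Q\Bigl(1+\frac{|z_Q-x|}r\Bigr)
\lesssim\int\Bigl(1+\frac{|x-y|^2}t\Bigr)h_{2t}(x,y)\,d\mu(y)=1+4\N.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{Majorant}
For every $f\in H^1$, there is a $G$-invariant function $g\ge0$ such that
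$\int g^{3/2}\,d\mu\lesssim\|f\|_{H^1}$ and
\begin{equation*}
|P_tf(x)|\le\{P_tg(x)\}^{3/2}\qquad(x\in\R^n,\ t>0).
\end{equation*}
\end{lemma}

\begin{proof}
Let $F(x)=\max_{\sigma\in G}h_*f(\sigma x)$, so that
$\|F\|_{L^1}\le|G|\,\|f\|_{H^1}$. We show that $g=2^{3\N/4}F^{2/3}$ will do. Fix
$\epsilon>0$ and set
\begin{equation*}
u(x,t)=|P_{t+\epsilon}f(x)|,\qquad v(x,t)=P_t(F^{2/3}+\epsilon)(x),\qquad
\Lambda=\sup_{x\in\R^n,\,t>0}\frac{u(x,t)}{v(x,t)^{3/2}}\,.
\end{equation*}
Then $\Lambda<\infty$, as $u$ is bounded and $v\ge\epsilon$. Since $v$ is
$G$-invariant, Lemma \ref{Comparison}(a) yields
\begin{equation*}
v(y,\tfrac t2)\le2^{\frac\N2}\,e^{\frac{d(x,y)^2}{2t}}\,v(x,t).
\end{equation*}
Combining this with the two bounds $u\le F$ and $u\le\Lambda v^{3/2}$, we obtain
\begin{equation*}
u(y,\tfrac t2)\le F(y)^{\frac23}\,\Lambda^{\frac13}\,v(y,\tfrac t2)^{\frac12}
\le2^{\frac\N4}\,\Lambda^{\frac13}\,v(x,t)^{\frac12}\,
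e^{\frac{d(x,y)^2}{4t}}\,F(y)^{\frac23}.
\end{equation*}
The exponential factor is exactly cancelled by the one in Lemma
\ref{Comparison}(b). Thus
\begin{equation*}
u(x,t)\le\int h_{t/2}(x,y)\,u(y,\tfrac t2)\,d\mu(y)
\le2^{\frac{3\N}4}\Lambda^{\frac13}\,v(x,t)^{\frac12}\,P_t(F^{2/3})(x)
\le2^{\frac{3\N}4}\Lambda^{\frac13}\,v(x,t)^{\frac32}.
\end{equation*}
Hence $\Lambda^{2/3}\le2^{3\N/4}$, that is, $u^{2/3}\le2^{3\N/4}\,v$. Now let
$\epsilon\to0$.
\end{proof}

\begin{proposition}\label{Stopping}
We have $\|f-P_{2T}f\|_{\Hatom}\lesssim\|f\|_{H^1}$, uniformly in $f\in H^1$ and
$T>0$.
\end{proposition}

\begin{proof}
Assume that $f\ne0$ and take $g$ from Lemma \ref{Majorant}. Let $(X_s)$ be the
Markov process with transition semigroup $(P_t)$, and $\PP_x$ its law when it
starts from $x$ (see Lemma \ref{Process}). Consider the $\sigma$-finite measure
$\PP=\int\PP_x\,d\mu(x)$ and denote its integral by $\EE$. Under $\PP$, each
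$X_s$ has distribution $\mu$. Martingale theorems will be applied under $\PP_x$
and then integrated in $x$.

\smallskip\noindent$\bullet$ \textbf{Stopping.}
Set
\begin{equation*}
Y_s=P_{T-s}f(X_s)\quad(0\le s\le T),\qquad V_s=P_{T-s}\,g(X_s)\quad(0\le s<T).
\end{equation*}
These are martingales by Lemma \ref{Process}(a), and $|Y_s|\le V_s^{3/2}$ for
$s<T$. Since $P_tg(x)$ is continuous and $G$-invariant, $V$ has continuous paths
by Lemma \ref{Process}(b). Let
\begin{equation*}
W=\sup_{s<T}V_s^{3/2},\qquad
\tau_\ell=\inf\{s<T:V_s^{3/2}>2^\ell\}\quad(\ell\in\Z),
\end{equation*}
with $\inf\emptyset=T$. Then $\{\tau_\ell<T\}=\{W>2^\ell\}$, and Doob's
inequality in $L^{3/2}$ gives
\begin{equation}\label{Doob}
\sum_{\ell\in\Z}2^\ell\,\PP(\tau_\ell<T)\le2\,\EE W
\lesssim\EE\bigl[g(X_T)^{3/2}\bigr]=\int g^{3/2}\,d\mu\lesssim\|f\|_{H^1}.
\end{equation}
As $V_0>0$ and $W<\infty$ on almost every path, $\tau_\ell=0$ for $\ell$ near
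$-\infty$ and $\tau_\ell=T$ for $\ell$ near $+\infty$. Consequently
\begin{equation}\label{Telescope}
f(X_T)-P_Tf(X_0)=\sum_{\ell\in\Z}\Delta_\ell,
\quad\text{where}\quad\Delta_\ell=Y_{\tau_{\ell+1}}-Y_{\tau_\ell}.
\end{equation}
We claim that
\begin{equation}\label{Bounded}
|\Delta_\ell|\le2^{\ell+2}\,\one_{\{\tau_\ell<T\}}.
\end{equation}
Indeed, $\Delta_\ell=0$ if $\tau_\ell=T$ or $\tau_{\ell+1}=0$. Otherwise we have
$|Y_s|\le V_s^{3/2}\le2^{\ell+1}$ for $s<\tau_{\ell+1}$. The bound on $|Y_s|$
persists at $s=\tau_{\ell+1}$, by the continuity of $V$ if $\tau_{\ell+1}<T$ and
by Lemma \ref{Process}(c) if $\tau_{\ell+1}=T$. This proves \eqref{Bounded}. In
view of \eqref{Doob}, the series \eqref{Telescope} converges absolutely in
$L^1(\PP)$.

\smallskip\noindent$\bullet$ \textbf{Localizing.}
Partition $\R^n\times(0,\infty)$ into boxes $S=Q\times(t/2,t]$, where $t\in2^\Z$
and $Q$ is a cube with diameter $\sqrt t$ and center $z_Q$. Accordingly,
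$\{\tau_\ell<T\}$ is the disjoint union of the events
\begin{equation*}
A_{\ell,S}=\{(X_{\tau_\ell},T-\tau_\ell)\in S\}.
\end{equation*}
These events are known at time $\tau_\ell$, so that
$\EE[\one_{A_{\ell,S}}\Delta_\ell]=0$ by Lemma \ref{Process}(a).

\smallskip\noindent$\bullet$ \textbf{Returning to $\R^n$.}
For $Z\in L^1(\PP)$, let $\Pi Z\in L^1$ be the conditional expectation of $Z$
given $X_T$, defined by
\begin{equation*}
\int\varphi\;\Pi Z\,d\mu=\EE[Z\,\varphi(X_T)]\qquad(\varphi\in L^\infty).
\end{equation*}
The map $\Pi$ is a positive contraction which preserves integrals. It sends
$f(X_T)$ to $f$. It sends $P_Tf(X_0)$ to $P_{2T}f$, because
$\EE[P_Tf(X_0)\,\varphi(X_T)]=\int P_Tf\;P_T\varphi\,d\mu$. Hence
\eqref{Telescope} becomes
\begin{equation*}
f-P_{2T}f=\sum_{\ell,S}b_{\ell,S}\quad\text{in }L^1,
\qquad\text{where}\quad b_{\ell,S}=\Pi(\one_{A_{\ell,S}}\Delta_\ell).
\end{equation*}
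Each $b_{\ell,S}$ has mean zero. Using successively \eqref{Bounded}, Lemma
\ref{Process}(a) and \eqref{Harnack}, we get, for almost every $y$,
\begin{align*}
|b_{\ell,S}(y)|\le2^{\ell+2}\,\Pi(\one_{A_{\ell,S}})(y)
&=2^{\ell+2}\,\EE\bigl[\one_{A_{\ell,S}}\,h_{T-\tau_\ell}(X_{\tau_\ell},y)\bigr]\\
&\lesssim2^\ell\,\PP(A_{\ell,S})\,h_{2t}(z_Q,y).
\end{align*}
By Lemma \ref{Molecule}, $\|b_{\ell,S}\|_{\Hatom}\lesssim2^\ell\,\PP(A_{\ell,S})$.
It remains to sum over $S$ and $\ell$ and to apply \eqref{Doob}.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{Theorem1}]
If $f=\sum\lambda_\ell a_\ell$ is an atomic decomposition, then
$h_*f\le\sum|\lambda_\ell|\,h_*a_\ell$. Thus
$\|f\|_{H^1}\lesssim\|f\|_{\Hatom}$ by Lemma \ref{Atom}.

Conversely, let $f\in H^1$. Since
$h_*(P_Tf)\le\min\{h_*f,\;c_k^{-1}T^{-\N/2}\|f\|_{L^1}\}$, dominated convergence
shows that $\|P_Tf\|_{H^1}\to0$ as $T\to\infty$. Choose $0=T_0<T_1<\cdots$ such
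that $f_i=P_{T_i}f$ satisfies $\|f_i\|_{H^1}\le2^{-i}\|f\|_{H^1}$. As
$\|f_i\|_{L^1}\le\|f_i\|_{H^1}\to0$, we have $f=\sum_i(f_i-f_{i+1})$ in $L^1$.
Proposition \ref{Stopping}, applied to each $f_i$, gives
\begin{equation*}
\|f\|_{\Hatom}\le\sum_{i\ge0}\|f_i-P_{T_{i+1}-T_i}f_i\|_{\Hatom}
\lesssim\sum_{i\ge0}\|f_i\|_{H^1}\le2\,\|f\|_{H^1}.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{Theorem2}}\label{Proof2}

We follow the dyadic scheme of \cite{ABDH}, with shortcuts provided by Section
\ref{Heat}. Recall that $\mathcal F$ is unitary on $L^2$ and bounded from $L^1$
to $L^\infty$, and that it turns $D_j$ and $P_t$ into multiplication by $i\xi_j$
and $e^{-t|\xi|^2}$ \cite{Roesler3}. We need two more results. By Stein's maximal
theorem \cite[Chapter III]{Stein}, $h_*$ is bounded on $L^2$. By R\"osler's
product formula \cite{Roesler1}, applied in each variable,
\begin{equation}\label{Product}
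E(x,i\xi)\,E(y,i\xi)=\int E(z,i\xi)\,d\gamma_{x,y}(z),
\end{equation}
where the signed measures $\gamma_{x,y}$ have uniformly bounded total variation,
and $\bigl||z_j|-|y_j|\bigr|\le|x_j|$ for all $j$ on the support of
$\gamma_{x,y}$. In particular $d(z,y)\le|x|$ there.

Fix $0<\delta<\min\{1,\kappa-\N/2\}$ and an atom $a$, whose ball $B$ has radius
$r$. For $t>0$, put
\begin{equation*}
w_t(x)=\bigl(1+d(x,B)/\sqrt t\,\bigr)^\delta,\qquad
\|g\|_{(t)}=\|w_t\,g\|_{L^1}.
\end{equation*}
Notice that $w_t=1$ on $B$ and that
$w_t(x)\le\bigl(1+d(x,y)/\sqrt t\,\bigr)^\delta\,w_t(y)$.

\begin{lemma}\label{Weighted}
The following estimates hold, uniformly in $t$ and $a$.
\begin{itemize}
\item[(a)] $\|P_ta\|_{(t)}\lesssim\min\{1,r/\sqrt t\,\}$.
\item[(b)] $\|h_*(P_tg-P_{2t}g)\|_{(t)}\lesssim\|g\|_{(t)}$.
\item[(c)] $\|\mathcal T_{\varphi(\sqrt t\,\cdot)}\,g\|_{(t)}
\lesssim\|\varphi\|_{W_2^\kappa}\,\|g\|_{(t)}$ if $\varphi(\xi)=0$ for $|\xi|>2$.
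\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{Moments} and Jensen's inequality imply that
\begin{equation}\label{WeightedHeat}
\|h_s(\cdot,y)\|_{(t)}\lesssim(s/t)^{\delta/2}\,w_t(y)\qquad(s\ge t).
\end{equation}
For $y\in B$, we deduce that $\|h_t(\cdot,y)\|_{(t)}\lesssim1$ and, by Lemma
\ref{Comparison}(c), that $\|\nabla_yh_t(\cdot,y)\|_{(t)}\lesssim t^{-1/2}$. This
gives (a), since $a$ has mean zero.

By \eqref{Mixture}, $|\partial_sh_s|\lesssim(2^jt)^{-1}h_{2^{j+3}t}$ when
$2^jt\le s\le2^{j+2}t$. For every $u>0$, the interval $[u+t,u+2t]$ lies in such a
range, with $j\ge0$. Integrating $\partial_sP_sg$ over it, we get
\begin{equation*}
h_*(P_tg-P_{2t}g)\lesssim\sum_{j\ge0}2^{-j}\,P_{2^{j+3}t}|g|,
\end{equation*}
and (b) follows from \eqref{WeightedHeat}.

In (c) we may rescale to $t=1$. Let $K=\mathcal F^{-1}\varphi$. By
\eqref{Product}, the measure $\mathcal T_\varphi g\,d\mu$ is a constant multiple
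of $\iint\gamma_{x,y}\,K(x)\,g(y)\,d\mu(x)\,d\mu(y)$. Therefore
\begin{equation*}
\|\mathcal T_\varphi g\|_{(1)}
\lesssim\|(1+|x|)^\delta K\|_{L^1}\,\|g\|_{(1)}
\lesssim\|(1+|x|)^\kappa K\|_{L^2}\,\|g\|_{(1)},
\end{equation*}
where the last step uses $2(\kappa-\delta)>\N$. Fix $\zeta\in C_c^\infty(\R^n)$
equal to $1$ for $|\xi|\le2$. It suffices to check that
\begin{equation}\label{Sobolev}
\|(1+|x|)^s\,\mathcal F^{-1}(\zeta\varphi)\|_{L^2}\le C_s\|\varphi\|_{W_2^s}
\qquad(s\ge0,\ \varphi\in W_2^s).
\end{equation}
In the product case,
\begin{equation*}
D_j\varphi(\xi)=\partial_j\varphi(\xi)
+k(e_j)\int_{-1}^1(\partial_j\varphi)(\xi_1,\dots,u\xi_j,\dots,\xi_n)\,du.
\end{equation*}
As $\int_{-1}^1|u|^{-1/2}du<\infty$, Minkowski's inequality shows that $D_j$ is
bounded from $W_2^{\ell+1}$ to $W_2^\ell$ for every integer $\ell\ge0$. Moreover
$D_j$ preserves the property of being supported in a given ball centered at $0$,
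and $\mu$ has bounded density on such a ball. Thus \eqref{Sobolev} follows from
Plancherel's formula when $s$ is an integer, and by interpolation in general.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{Theorem2}]
Choose a smooth function $\psi$, supported in $\{\frac12\le|\xi|\le2\}$, with
$\sum_{t\in4^\Z}\psi(\sqrt t\,\xi)=1$ for $\xi\ne0$. Then, in $L^2$,
\begin{equation*}
\mathcal T_ma=\sum_{t\in4^\Z}(P_t-P_{2t})\,
\mathcal T_{\varphi_t(\sqrt t\,\cdot)}\,P_ta,
\quad\text{where}\quad
\varphi_t(\xi)=\frac{\psi(\xi)\,m(\xi/\sqrt t\,)}{e^{-2|\xi|^2}-e^{-3|\xi|^2}}\,,
\end{equation*}
and $\|\varphi_t\|_{W_2^\kappa}\lesssim M$. Let $U$ be as in the proof of Lemma
\ref{Atom}. Outside $U$ we have $w_t\ge(r/\sqrt t\,)^\delta$, so Lemma
\ref{Weighted} yields
\begin{equation*}
\int_{U^c}h_*(\mathcal T_ma)\,d\mu
\lesssim M\sum_{t\in4^\Z}(\sqrt t/r)^\delta\,\min\{1,r/\sqrt t\,\}\lesssim M.
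\end{equation*}
The integral over $U$ is
$\lesssim\mu(U)^{1/2}\|m\|_{L^\infty}\|a\|_{L^2}\lesssim M$, by the $L^2$ bound
for $h_*$ and Sobolev's embedding. Since $|\mathcal T_ma|\le h_*(\mathcal T_ma)$
almost everywhere, $\mathcal T_ma$ belongs to $H^1$, with norm $\lesssim M$.
Finally, given $f\in H^1$, write $f=\sum\lambda_\ell a_\ell$ with
$\sum|\lambda_\ell|\lesssim\|f\|_{H^1}$, by Theorem \ref{Theorem1}. The series
$\sum\lambda_\ell\,\mathcal T_ma_\ell$ converges in $L^1$, its Dunkl transform is
$m\,\mathcal Ff$, and its $H^1$ norm is $\lesssim M\,\|f\|_{H^1}$.
\end{proof}

\section{Appendix: The Dunkl process}

The process generated by $L$ was introduced in \cite{RV}, and its jumps are
described in \cite{GY}. The few properties used above are well known. We derive
them here from Lemma \ref{Moments} and general theory.

Like every Feller semigroup with $P_t1=1$, the heat semigroup is the transition
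semigroup of a process $(X_s)_{s\ge0}$ in $\R^n$ whose paths are right-continuous
with left limits, and which has the strong Markov property with respect to its
usual right-continuous filtration $(\mathcal G_s)$
\cite[Chapter 19]{Kallenberg}. We write $\PP_x$ and $\EE_x$ when $X_0=x$, and we
agree that $P_0$ is the identity.

\begin{lemma}\label{Process}
Let $x\in\R^n$, let $T>0$, and let $\varphi$ be a Borel function in $L^p$,
$1\le p\le\infty$. Each of the following holds $\PP_x$-almost surely.
\begin{itemize}
\item[(a)] $\EE_x[\varphi(X_T)\,|\,\mathcal G_\tau]=P_{T-\tau}\varphi(X_\tau)$,
for any given stopping time $\tau\le T$.
\item[(b)] The orbit $GX_s$ depends continuously on $s$, for the distance $d$.
\item[(c)] $P_{T-s}\varphi(X_s)\to\varphi(X_T)$ as $s\nearrow T$.
\end{itemize}
\end{lemma}

\begin{proof}
The variable $\varphi(X_T)$ is integrable, as $h_T(x,\cdot)\in L^1\cap L^\infty$,
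and (a) is the strong Markov property.

By Lemma \ref{Moments}, $\EE_x[d(X_s,X_t)^4]\lesssim|t-s|^2$. Kolmogorov's
criterion \cite[Chapter 3]{Kallenberg}, in the complete metric space
$(\R^n/G,d)$, provides a continuous modification of $(GX_s)$. Two
right-continuous modifications of a process have almost surely the same paths,
whence (b).

By (a) and martingale convergence, the limit in (c) exists and equals
$\EE_x[\varphi(X_T)\,|\,\mathcal G_{T-}]$. Now $\EE_x|X_T-X_s|^2=2\N(T-s)$ by
Lemma \ref{Moments}, so $X_T=X_{T-}$ almost surely. Hence this conditional
expectation is $\varphi(X_T)$.
\end{proof}

\end{document}
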